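\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\tggot}{\tilde{\mathfrak{g}}}
\newcommand{\lgot}{\mathfrak{l}}
\newcommand{\ngot}{\mathfrak{n}}
\newcommand{\pgot}{\mathfrak{p}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\horn}{\mathrm{Horn}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\End}{\mathrm{End}}

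\begin{document}

\title{Eigenvalues, singular values, and a second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Paradan's description of three cones that compare the eigenvalues or
singular values of a matrix with the singular values of its blocks. One Taylor expansion replaces
both the O'Shea-Sjamaar theorem and geometric invariant theory.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $p\geq q\geq 1$, put $n=p+q$, and cut each $n\times n$ complex matrix into blocks,
$X=\begin{pmatrix}X_{11}&X_{12}\\ X_{21}&X_{22}\end{pmatrix}$, with $X_{11}$ of size $p\times p$.
We write $\e(X)$ for the eigenvalues of a Hermitian matrix and $\s(Y)$ for the singular values of a
rectangular one, both in decreasing order. This note is about the cones
\begin{align*}
\Acal(p,q)&=\big\{(\e(X),\s(X_{12})),\ X\in Herm(n)\big\},\\
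\Scal(p,q)&=\big\{(\s(X),\s(X_{12}),\s(X_{21})),\ X\in M_{n,n}(\C)\big\},\\
\Tcal(p,q)&=\big\{(\s(X),\s(X_{11}),\s(X_{22})),\ X\in M_{n,n}(\C)\big\}.
\end{align*}
They will be compared with two cones that involve eigenvalues only:
\begin{align*}
\horn(n)&=\big\{(\e(X),\e(Y),\e(X+Y)),\ X,Y\in Herm(n)\big\},\\
\LR(a,b)&=\big\{(\e(M),\e(M'),\e(M'')),\ M\in Herm(a+b)\big\},
\end{align*}
where $M'\in Herm(a)$ and $M''\in Herm(b)$ are the diagonal blocks of $M$.

The study of $\Tcal(p,q)$ goes back to Thompson \cite{Thompson}. The cone $\Acal(p,q)$ was
determined by Li-Poon \cite{LP} and Fomin-Fulton-Li-Poon \cite{FFLP}, and the description of
$\Scal(p,q)$ is Problem 1.15 of \cite{FFLP}. Paradan \cite{Par23} treated the three cones together.
With $\lambda^*=(-\lambda_n,\ldots,-\lambda_1)$ and
$\widehat{s}=(s_1,s_2,\ldots,0,\ldots,0,\ldots,-s_2,-s_1)$, he proved that
\begin{align*}
(\lambda,s)\in\Acal(p,q)&\iff(\lambda,\lambda^*,2\widehat{s}\,)\in\horn(n),\\
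(\gamma,s,t)\in\Scal(p,q)&\iff(\widehat{\gamma},\widehat{s},\widehat{t}\,)\in\LR(n,n),\\
(\gamma,s,t)\in\Tcal(p,q)&\iff(\widehat{\gamma},\widehat{s},\widehat{t}\,)\in\LR(2p,2q),
\end{align*}
and he deduced a complete system of inequalities for each cone.

His proof rests on two substantial results. The equivalences come from the real convexity theorem
of O'Shea and Sjamaar \cite{OSS}, whose shortest proof known to us goes through the Kirwan-Ness
stratification \cite{Par20,Par25}. The inequalities come from the descriptions of $\horn(n)$ and
$\LR(a,b)$ obtained with geometric invariant theory \cite{Klyachko,BS,Ressayre}.

\medskip

Our purpose is to prove the equivalences and the inequalities at the same time, using neither of
these results. In each problem we look for a triplet of Hermitian matrices with given spectra which
anticommutes with an involution and satisfies a linear equation. Among the triplets with these
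spectra and this symmetry, we take one that minimizes the error in the equation. The second
derivative test then says that a Schubert variety meets a certain subvariety transversally. If the
error is not zero, the inequality attached to that Schubert variety fails. The point is that
variations which respect the symmetry suffice, because transversality is a complex linear
condition. Besides calculus and linear algebra, the proof needs only the textbook Schubert calculus
recalled in \S\ref{sec:classical}.

Several ingredients are borrowed. The error is the norm of a moment map, whose critical points were
studied by Kirwan \cite{Kirwan} and Ness \cite{Ness}. A nearest point is also the source of the
inequalities in \cite{Par20}. The argument closest to ours is that of Vergne and Walter \cite{VW}.
In a setting without involution, they use the Hessian at a facet of a moment cone to prove that a
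tangent map is bijective, following Ressayre's idea of a dominant pair \cite{Ressayre}. Detecting
intersections of Schubert varieties on tangent spaces is the method of Belkale \cite{Belkale}; see
also \cite{BVW}. The necessity of the inequalities is the classical argument of
\cite{HZ,HR,Klyachko}.

The minimization is carried out in \S\ref{sec:min}. The three cones are described in
Theorems \ref{theo:A}, \ref{theo:S} and \ref{theo:T}. The proof also bounds the size of the index
sets that are needed, so it gives shorter lists than \cite{Par23}. Finer reductions, which we do not
reprove, can be found in \cite{FFLP} for $\Acal(p,q)$ and in \cite{Par21,Par25} in general.

\section*{Notations}

\begin{itemize}
\item $[N]=\{1,\ldots,N\}$. The weakly decreasing vectors of $\R^N$ form $\R^N_+$, and those with
non-negative entries form $\R^N_{++}$.
\item For $I=\{i_1<\cdots<i_r\}\subset[N]$ and $x\in\R^N$, we put $|x|_I=\sum_{i\in I}x_i$,
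$I^o=\{N+1-i,\ i\in I\}$ and $\mu(I)=(i_r-r,\ldots,i_1-1)$.
\item $I'\leq I$ means that $\sharp I'=\sharp I$ and $i'_\ell\leq i_\ell$ for all $\ell$. It implies
$|x|_{I'}\geq|x|_I$ for $x\in\R^N_+$.
\item $x^*=(-x_N,\ldots,-x_1)$, so that $|x^*|_I=-|x|_{I^o}$.
\item $c^{\nu}_{\lambda,\mu}$ is the Littlewood-Richardson coefficient.
\item $D_{k,l}$ is the diagonal matrix with $k$ entries $1$ followed by $l$ entries $-1$.
\end{itemize}

\section{Reminder of some classical results}\label{sec:classical}

\subsection{Augmented matrices}

The Hermitian matrices that anticommute with $D_{k,l}$ are the matrices
$\widehat{Y}=\begin{pmatrix}0&Y\\ Y^*&0\end{pmatrix}$ with $Y\in M_{k,l}(\C)$. If $s=\s(Y)$ and
$m=\min(k,l)$, the spectrum of $\widehat{Y}$ is
$$
\widehat{s}=(s_1,\ldots,s_m,0,\ldots,0,-s_m,\ldots,-s_1)\in\R^{k+l}_+.
$$
The length $k+l$ will always be clear from the context. We have $\widehat{s}\,^*=\widehat{s}$, and
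for $B\subset[k+l]$,
\begin{equation}\label{eq:hat}
|\widehat{s}\,|_B=-|\widehat{s}\,|_{B^o}=|s|_{B\cap[m]}-|s|_{B^o\cap[m]}.
\end{equation}
A subspace $W\subset\C^{k+l}$ which is orthogonal to $D_{k,l}W$ contains no eigenvector of
$D_{k,l}$. Hence
\begin{equation}\label{eq:isotropic}
W\perp D_{k,l}W\quad\Longrightarrow\quad\dim W\leq\min(k,l).
\end{equation}

\subsection{Schubert calculus}

Let $\G(r,N)$ be the Grassmannian of $r$-planes in $\C^N$. A basis $f_1,\ldots,f_N$ and a subset
$I=\{i_1<\cdots<i_r\}\subset[N]$ define the Schubert variety
$$
\Omega_I=\big\{W\in\G(r,N),\ \dim\big(W\cap\langle f_{i_\ell},\ldots,f_N\rangle\big)\geq r+1-\ell
\ \text{ for all }\ell\in[r]\big\}.
$$
It contains $\langle f_i,\ i\in I\rangle$ and is stable under invertible lower triangular matrices.
A change of basis replaces it by a translate.

The classes $[\Omega_I]$ form a basis of the cohomology of $\G(r,N)$, and $[\Omega_I]$ is the Schur
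polynomial of index $\mu(I)$ in the Chern roots of the dual tautological bundle. We use the
following standard rules (see \cite[\S 9.4]{Fulton} and \cite[\S I.5]{Macdonald}), in which
$j:\G(r,a)\times\G(r',b)\to\G(r+r',a+b)$ is the direct sum map:
\begin{align}
[\Omega_I]\cdot[\Omega_J]&=\sum_K c^{\mu(K)}_{\mu(I),\mu(J)}\,[\Omega_K],\label{eq:product}\\
j^*[\Omega_A]&=\sum_{B,C}c^{\mu(A)}_{\mu(B),\mu(C)}\,[\Omega_B]\otimes[\Omega_C],\label{eq:sum}\\
[\Omega_{K'}]\cdot[\Omega_{K^o}]\neq0&\iff K'\leq K.\label{eq:dual}
\end{align}

\begin{lemma}\label{lem:kleiman}
Let a product $\tG$ of general linear groups act on the corresponding product of Grassmannians.
Let $\Fcal$ and $\Omega$ be irreducible closed subvarieties, with $\Fcal$ smooth. The following
statements are equivalent:
\begin{enumerate}
\item $\Fcal$ meets $g\Omega$ for all $g$ near $1$, in the usual topology,
\item $\Fcal$ meets $g\Omega$ for all $g\in\tG$,
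\item the class $[\Omega]$ has non-zero restriction to $\Fcal$.
\end{enumerate}
\end{lemma}

{\em Proof:} As $\Fcal$ is projective, the set of $g$ such that $\Fcal$ meets $g\Omega$ is Zariski
closed in the irreducible variety $\tG$. This gives $1\Leftrightarrow2$. By Kleiman's theorem
\cite{Kleiman}, for generic $g$ the intersection $\Fcal\cap g\Omega$ is empty or of the expected
dimension, and it represents the restriction of $[\Omega]$. A non-zero effective cycle on a
projective variety has a non-zero class, whence $2\Leftrightarrow3$. $\Box$

\subsection{The Hersch-Zwahlen inequality}

\begin{lemma}[\cite{HZ}]\label{lem:HZ}
Let $M\in Herm(N)$ and $x=\e(M)$. Define $\Omega_I$ by an orthonormal basis such that
$Mf_i=x_if_i$. If $P$ is the orthogonal projection onto some $W\in\Omega_I$, then
$\tr(PM)\leq|x|_I$.
\end{lemma}

{\em Proof:} For $\ell=r,\ldots,1$ in turn, choose a unit vector
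$w_\ell\in W\cap\langle f_{i_\ell},\ldots,f_N\rangle$ orthogonal to the $r-\ell$ vectors already
chosen. Then $\tr(PM)=\sum_\ell w_\ell^*Mw_\ell$ and $w_\ell^*Mw_\ell\leq x_{i_\ell}$. $\Box$

\section{A minimization problem}\label{sec:min}

\subsection{Involution and orthogonal projection}

Let $V=V_1\oplus V_2\oplus V_3$ with $V_k=\C^{n_k}$. Let
$\tggot=\End(V_1)\times\End(V_2)\times\End(V_3)$ be the algebra of block diagonal operators on $V$,
with the Hermitian product $(v,w)=\tr(vw^*)$. We consider a subalgebra $\ggot\subset\tggot$ of one of
two kinds:
\begin{itemize}
\item[(H)] $(n_1,n_2,n_3)=(n,n,n)$ and $\ggot=\{(Y,Y,Y),\ Y\in\End(\C^n)\}$,
\item[(LR)] $(n_1,n_2,n_3)=(a+b,a,b)$ and
$\ggot=\{(Y\oplus Z,Y,Z),\ Y\in\End(\C^a),\ Z\in\End(\C^b)\}$.
\end{itemize}
Both kinds contain the identity and are stable under $v\mapsto v^*$. Let $G\subset\tG$ be the groups
of invertible elements of $\ggot\subset\tggot$, and let $\pi:\tggot\to\ggot$ be the orthogonal
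projection. For $M=(M_1,M_2,M_3)$, the equation $\pi(M)=0$ reads
\begin{equation}\label{eq:pi}
\text{(H)}\quad M_1+M_2+M_3=0,\qquad\qquad\text{(LR)}\quad M_1'=-M_2,\quad M_1''=-M_3.
\end{equation}

We also fix a unitary involution $\Theta$ of $V$ such that $\Theta\tggot\Theta=\tggot$ and
$\Theta\ggot\Theta=\ggot$. An element $M\in\tggot$ is {\em odd} if $\Theta M\Theta=-M$. The
projection $\pi$ commutes with $v\mapsto v^*$ and with $v\mapsto\Theta v\Theta$.

Finally, we fix $x^k\in\R^{n_k}_+$ for $k=1,2,3$, and we assume that the compact set
$$
\Ocal=\big\{M\in\tggot,\ M=M^*,\ \e(M_k)=x^k\text{ for }k=1,2,3\big\}
$$
contains an odd element.

\subsection{Intersecting triplets}

For a triplet $\bI=(I_1,I_2,I_3)$ of subsets $I_k\subset[n_k]$, we put
$$
|x|_{\bI}=\sum_k|x^k|_{I_k},\qquad
\Omega_{\bI}=\prod_k\Omega_{I_k}\ \subset\ \prod_k\G(\sharp I_k,n_k).
$$
We view a point of this product of Grassmannians as a subspace $E\subset V$. Let $\Fcal_{\bI}$ be the
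set of those $E$ whose orthogonal projection belongs to $\ggot$. They are the subspaces
$W\oplus W\oplus W$ in case (H), and $(W\oplus W')\oplus W\oplus W'$ in case (LR). Thus
$\Fcal_{\bI}$ is stable under $G$, and when it is not empty it is a Grassmannian or a product of two
Grassmannians.

Following \cite{BVW}, we call $\bI$ {\em intersecting} if $\Fcal_{\bI}$ meets $g\Omega_{\bI}$ for
every $g\in\tG$. This does not depend on the bases used to define $\Omega_{\bI}$.

\begin{lemma}\label{lem:LR}
In case {\rm(H)}, $(I,J,K^o)$ is intersecting if and only if $\sharp I=\sharp J=\sharp K$ and
$c^{\mu(K')}_{\mu(I),\mu(J)}\neq0$ for some $K'\leq K$.

In case {\rm(LR)}, $(A,B^o,C^o)$ is intersecting if and only if $\sharp A=\sharp B+\sharp C$ and
$c^{\mu(A)}_{\mu(B'),\mu(C')}\neq0$ for some $B'\leq B$ and $C'\leq C$.
\end{lemma}

{\em Proof:} The conditions on cardinalities say that $\Fcal_{\bI}\neq\emptyset$. By
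(\ref{eq:product}) and (\ref{eq:sum}), the restriction of $[\Omega_{\bI}]$ to $\Fcal_{\bI}$ is
respectively
$$
\sum_{K'}c^{\mu(K')}_{\mu(I),\mu(J)}\,[\Omega_{K'}][\Omega_{K^o}]\qquad\text{and}\qquad
\sum_{B',C'}c^{\mu(A)}_{\mu(B'),\mu(C')}\,[\Omega_{B'}][\Omega_{B^o}]\otimes[\Omega_{C'}][\Omega_{C^o}].
$$
Every term has non-negative coordinates in the Schubert basis, so there is no cancellation. Now
apply (\ref{eq:dual}) and Lemma \ref{lem:kleiman}. $\Box$

\subsection{The second derivative test}

\begin{lemma}\label{lem:key}
Let $M$ minimize $\|\pi(M)\|$ among the odd elements of $\Ocal$, and put $\beta=\pi(M)$.
\begin{enumerate}
\item We have $[M,\beta]=0$.
\item Let $\ngot\subset\tggot$ be the sum of the joint eigenspaces of $\ad M$ and $\ad\beta$ on which
both eigenvalues are positive. Then $\ngot\cap\ggot^\perp=0$.
\end{enumerate}
\end{lemma}

{\em Proof:} The element $\beta$ is Hermitian and odd. Let $u\in\tggot$ be skew-Hermitian and commute
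with $\Theta$. For real $\tau$, the element $M(\tau)=e^{\tau u}Me^{-\tau u}$ of $\Ocal$ is odd. From
$M(\tau)=M+\tau[u,M]+\frac{\tau^2}{2}[u,[u,M]]+O(\tau^3)$ we get
\begin{equation}\label{eq:taylor}
\|\pi(M(\tau))\|^2=\|\beta\|^2+2\tau\,\tr\big(u[M,\beta]\big)
+\tau^2\Big(\|\pi[M,u]\|^2-\big([\beta,u],[M,u]\big)\Big)+O(\tau^3).
\end{equation}
By minimality, the coefficient of $\tau$ is zero and that of $\tau^2$ is non-negative.

We may take $u=[M,\beta]$. This gives $\|u\|^2=-\tr(u^2)=0$, which is the first point. So $\ad M$ and
$\ad\beta$ are commuting self-adjoint operators on $\tggot$, both positive definite on $\ngot$. They
are negative definite on $\ngot^*=\{v^*,\ v\in\ngot\}$, and $\ngot^*\perp\ngot$.

The antilinear involution $\sigma(v)=-\Theta v^*\Theta$ of $\tggot$ preserves brackets, fixes $M$ and
$\beta$, and preserves $\ggot^\perp$. Hence it preserves the complex subspace $\ngot\cap\ggot^\perp$.
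Suppose that this subspace contains some $z\neq0$. One of $z+\sigma(z)$ and $i(z-\sigma(z))$ is
non-zero, so it also contains some $w\neq0$ with $\sigma(w)=w$.

Let $v$ be the unique element of $\ngot$ such that $[M,v]=w$. By uniqueness $\sigma(v)=v$, so the
skew-Hermitian element $u=v-v^*$ commutes with $\Theta$. We have
$$
[M,u]=w+w^*\in\ggot^\perp\qquad\text{and}\qquad[\beta,u]=[\beta,v]+[\beta,v]^*.
$$
The coefficient of $\tau^2$ in (\ref{eq:taylor}) is therefore $-2\big([\beta,v],[M,v]\big)$. It is
negative, since $\ad M$ and $\ad\beta$ commute and are positive definite on $\ngot$. This is a
contradiction. $\Box$

\subsection{Solving the equation $\pi(M)=0$}

\begin{theorem}\label{theo:main}
The following statements are equivalent:
\begin{enumerate}
\item $\pi(M)=0$ for some odd $M\in\Ocal$,
\item $\pi(M)=0$ for some $M\in\Ocal$,
\item $|x|_{\bI}\geq0$ for every intersecting triplet $\bI$,
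\item $|x|_{\bI}\geq0$ for every intersecting triplet $\bI$ such that $\Fcal_{\bI}$ contains a
subspace $E$ with $E\perp\Theta E$.
\end{enumerate}
\end{theorem}

{\em Proof:} The implications $1\Rightarrow2$ and $3\Rightarrow4$ are trivial. For $2\Rightarrow3$,
define $\Omega_{\bI}$ by eigenbases of the $M_k$ as in Lemma \ref{lem:HZ}. The orthogonal projection
$P$ onto a point of $\Fcal_{\bI}\cap\Omega_{\bI}$ belongs to $\ggot$, so
$0=\tr(PM)\leq|x|_{\bI}$.

Suppose now that 1 fails. Take $M$, $\beta$ and $\ngot$ as in Lemma \ref{lem:key}; then $\beta\neq0$.
We construct a triplet for which 4 fails.

\medskip

{\bf The subspace.} For $\tau>0$, let $P_\tau$ be the spectral projection of $\beta$ for the
eigenvalues $\leq-\tau$. It is a polynomial in $\beta$, so it belongs to $\ggot$. Since $\beta$ is
odd, $\Theta P_\tau\Theta$ is the spectral projection for the eigenvalues $\geq\tau$. Thus
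$\beta=\int_0^\infty(\Theta P_\tau\Theta-P_\tau)\,d\tau$, and since $M$ is odd,
$$
0<\|\beta\|^2=\tr(\beta M)=-2\int_0^\infty\tr(P_\tau M)\,d\tau.
$$
Fix $\tau>0$ such that $\tr(P_\tau M)<0$, and let $E$ be the range of $P_\tau$. Then $E\perp\Theta E$.

\medskip

{\bf The triplet.} In each $V_k$, choose an orthonormal basis $(f_i)$ of common eigenvectors of $M$
and $\beta$. Order it by decreasing eigenvalues of $M$, and break ties by increasing eigenvalues of
$\beta$. Define the Schubert varieties by these bases, and let $I_k$ be the set of $i$ such that
$f_i\in E$. Then
$$
E\in\Fcal_{\bI}\cap\Omega_{\bI}\qquad\text{and}\qquad|x|_{\bI}=\tr(P_\tau M)<0.
$$
It remains to show that $\bI$ is intersecting.

\medskip

{\bf Transversality.} Let $\lgot\subset\tggot$ be the subalgebra of lower triangular elements, and let
$\pgot\subset\tggot$ be the subalgebra of elements that map $E$ into $E$. The space
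$(\pgot+\lgot)^\perp$ is spanned by the elementary matrices $f_if_j^*\in\End(V_k)$, $k=1,2,3$, with
$$
i<j,\qquad i\notin I_k,\qquad j\in I_k.
$$
For such a pair, the eigenvalue of $\beta$ on $f_i$ is strictly larger than on $f_j$. As $i<j$, our
ordering then forces $x^k_i>x^k_j$. Hence $f_if_j^*\in\ngot$. We have shown that
$(\pgot+\lgot)^\perp\subset\ngot$, and Lemma \ref{lem:key} gives
$$
\ggot+\pgot+\lgot=\tggot.
$$
So the product map $\ggot\times\pgot\times\lgot\to\tggot$ is a submersion at $(1,1,1)$. Every
$g\in\tG$ near $1$ can therefore be written $g=g_1g_2g_3$, with $g_1\in G$, $g_2E=E$ and
$g_3\Omega_{\bI}=\Omega_{\bI}$. Then $g\Omega_{\bI}$ contains $g_1g_2E=g_1E$, which is a point of
$\Fcal_{\bI}$. By Lemma \ref{lem:kleiman}, $\bI$ is intersecting. $\Box$

\section{The cone $\Acal(p,q)$}

\subsection{Matrix identities}

Let $(\lambda,s)\in\R^n_+\times\R^q_{++}$ and $D=D_{p,q}$. We work in case (H), with
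$$
\Theta(h_1,h_2,h_3)=(Dh_2,Dh_1,Dh_3)\qquad\text{and}\qquad
(x^1,x^2,x^3)=(\lambda,\lambda^*,2\widehat{s}\,).
$$
Here $\Theta(M_1,M_2,M_3)\Theta=(DM_2D,DM_1D,DM_3D)$. So the odd elements of $\Ocal$ are the triplets
$$
M=(X,-DXD,-2\widehat{Y}),\qquad\e(X)=\lambda,\quad Y\in M_{p,q}(\C),\quad\s(Y)=s.
$$
Since $X-DXD=2\widehat{X_{12}}$, such an element satisfies $\pi(M)=0$ exactly when $Y=X_{12}$.

\subsection{Inequalities determining $\Acal(p,q)$}

\begin{theorem}\label{theo:A}
For $(\lambda,s)\in\R^n_+\times\R^q_{++}$, the following statements are equivalent:
\begin{enumerate}
\item $(\lambda,s)\in\Acal(p,q)$,
\item $(\lambda,\lambda^*,2\widehat{s}\,)\in\horn(n)$,
\item the inequality
\begin{equation}\label{eq:A}
|\lambda|_I-|\lambda|_{J^o}\geq2|s|_{K\cap[q]}-2|s|_{K^o\cap[q]}
\end{equation}
holds for all $I,J,K\subset[n]$ of the same cardinality $r$, with $1\leq r\leq\frac n2$ and
$c^{\mu(K)}_{\mu(I),\mu(J)}\neq0$,
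\item these inequalities hold for $1\leq r\leq q$.
\end{enumerate}
\end{theorem}

{\em Proof:} By the identities above and (\ref{eq:pi}), statements 1 and 2 are those of Theorem
\ref{theo:main}. By (\ref{eq:hat}), inequality (\ref{eq:A}) reads $|x|_{\bI}\geq0$ for
$\bI=(I,J,K^o)$. So $2\Rightarrow3$ follows from Theorem \ref{theo:main} and Lemma \ref{lem:LR}, and
$3\Rightarrow4$ is trivial.

Assume 4, and let $\bI=(I,J,K^o)$ be a triplet as in statement 4 of Theorem \ref{theo:main}. By
(\ref{eq:isotropic}) we have $\sharp I\leq q$, and there is nothing to check if $I=\emptyset$. Lemma
\ref{lem:LR} provides $K'\leq K$ such that (\ref{eq:A}) holds for $(I,J,K')$. As
$|\widehat{s}\,|_{K'}\geq|\widehat{s}\,|_K$, it holds for $(I,J,K)$. Theorem \ref{theo:main} now gives
1. $\Box$

\begin{remark}
In \cite{Par23} the triplets of statement 3 are selected by the condition
$(\mu(I),\mu(J),\mu(K))\in\horn(r)$. By Knutson and Tao \cite{KT}, this condition is equivalent to
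$c^{\mu(K)}_{\mu(I),\mu(J)}\neq0$, so the two lists are the same. We do not use this fact elsewhere.
\end{remark}

\section{The cone $\Scal(p,q)$}

It costs nothing to allow blocks of arbitrary sizes, and this will also cover $\Tcal(p,q)$.

\subsection{Matrix identities}

Let $a_1,a_2,b_1,b_2\geq1$, $a=a_1+a_2$ and $b=b_1+b_2$. In this subsection and the next, $X$ is a
matrix of size $(a_1+b_1)\times(a_2+b_2)$, with diagonal blocks $X_{11}\in M_{a_1,a_2}(\C)$ and
$X_{22}\in M_{b_1,b_2}(\C)$. The Hermitian matrices that anticommute with
$D_{a_1,a_2}\oplus D_{b_1,b_2}$ are the matrices
$$
H(X)=\begin{pmatrix}
0&X_{11}&0&X_{12}\\
X_{11}^*&0&X_{21}^*&0\\
0&X_{21}&0&X_{22}\\
X_{12}^*&0&X_{22}^*&0
\end{pmatrix}.
$$
Exchanging the two middle block rows and the two middle block columns turns $H(X)$ into
$\widehat{X}$. Hence
\begin{equation}\label{eq:H}
\e(H(X))=\widehat{\s(X)},\qquad H(X)'=\widehat{X_{11}},\qquad H(X)''=\widehat{X_{22}}.
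\end{equation}

\subsection{Diagonal blocks of a rectangular matrix}

Let $\gamma,s,t$ be weakly decreasing non-negative vectors, of respective lengths
$\min(a_1+b_1,a_2+b_2)$, $\min(a_1,a_2)$ and $\min(b_1,b_2)$. We form
$\widehat{\gamma}\in\R^{a+b}_+$, $\widehat{s}\in\R^a_+$ and $\widehat{t}\in\R^b_+$. Let
$\mathcal{L}(a,b)$ be the set of triplets $A\subset[a+b]$, $B\subset[a]$, $C\subset[b]$ such that
$$
\sharp A=\sharp B+\sharp C\qquad\text{and}\qquad c^{\mu(A)}_{\mu(B),\mu(C)}\neq0.
$$

\begin{proposition}\label{prop:blocks}
The following statements are equivalent:
\begin{enumerate}
\item there exists $X$ such that $\s(X)=\gamma$, $\s(X_{11})=s$ and $\s(X_{22})=t$,
\item $(\widehat{\gamma},\widehat{s},\widehat{t}\,)\in\LR(a,b)$,
\item for all $(A,B,C)\in\mathcal{L}(a,b)$,
\begin{equation}\label{eq:ABC}
|\widehat{\gamma}|_A\geq|\widehat{s}\,|_B+|\widehat{t}\,|_C,
\end{equation}
\item we have
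\begin{equation}\label{eq:interlace}
\widehat{\gamma}_k\geq\widehat{s}_k\ \text{ for }k\in[a],\qquad
\widehat{\gamma}_k\geq\widehat{t}_k\ \text{ for }k\in[b],
\end{equation}
and {\rm(\ref{eq:ABC})} holds for the triplets of $\mathcal{L}(a,b)$ with
$1\leq\sharp B\leq\min(a_1,a_2)$ and $1\leq\sharp C\leq\min(b_1,b_2)$.
\end{enumerate}
\end{proposition}

{\em Proof:} We work in case (LR), with
$$
\Theta=(D_{a_1,a_2}\oplus D_{b_1,b_2},\,D_{a_1,a_2},\,D_{b_1,b_2})\in\ggot
\qquad\text{and}\qquad(x^1,x^2,x^3)=(\widehat{\gamma},\widehat{s},\widehat{t}\,).
$$
The odd elements of $\Ocal$ are the triplets $M=(H(X),-\widehat{Y},-\widehat{Z})$, where $X,Y,Z$ have
singular values $\gamma,s,t$. By (\ref{eq:pi}) and (\ref{eq:H}), $\pi(M)=0$ exactly when $Y=X_{11}$
and $Z=X_{22}$. So statement 1 is that of Theorem \ref{theo:main}. The same is true of statement 2,
since $\widehat{s}\,^*=\widehat{s}$ and $\widehat{t}\,^*=\widehat{t}$.

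Inequality (\ref{eq:ABC}) reads $|x|_{\bI}\geq0$ for $\bI=(A,B^o,C^o)$, so $2\Rightarrow3$ follows from
Theorem \ref{theo:main} and Lemma \ref{lem:LR}. The triplets of $\mathcal{L}(a,b)$ with $B$ or $C$
empty are $(C,\emptyset,C)$ and $(B,B,\emptyset)$, and their inequalities are together equivalent to
(\ref{eq:interlace}). In particular $3\Rightarrow4$.

Assume 4, and let $\bI=(A,B^o,C^o)$ be a triplet as in statement 4 of Theorem \ref{theo:main}. By
(\ref{eq:isotropic}) we have $\sharp B\leq\min(a_1,a_2)$ and $\sharp C\leq\min(b_1,b_2)$. Lemma
\ref{lem:LR} provides $B'\leq B$ and $C'\leq C$ with $(A,B',C')\in\mathcal{L}(a,b)$. Whether or not one
of $B',C'$ is empty, our assumption gives
$$
|\widehat{\gamma}|_A\geq|\widehat{s}\,|_{B'}+|\widehat{t}\,|_{C'}
\geq|\widehat{s}\,|_B+|\widehat{t}\,|_C.
$$
Theorem \ref{theo:main} now gives 1. $\Box$

\subsection{Inequalities determining $\Scal(p,q)$}

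\begin{theorem}\label{theo:S}
For $(\gamma,s,t)\in\R^n_{++}\times\R^q_{++}\times\R^q_{++}$, the following statements are equivalent:
\begin{enumerate}
\item $(\gamma,s,t)\in\Scal(p,q)$,
\item $(\widehat{\gamma},\widehat{s},\widehat{t}\,)\in\LR(n,n)$,
\item $\gamma_k\geq s_k$ and $\gamma_k\geq t_k$ for $k\in[q]$, and
$$
|\gamma|_{A\cap[n]}-|\gamma|_{A^o\cap[n]}\ \geq\
|s|_{B\cap[q]}-|s|_{B^o\cap[q]}+|t|_{C\cap[q]}-|t|_{C^o\cap[q]}
$$
for all $(A,B,C)\in\mathcal{L}(n,n)$ such that $B$ and $C$ are non-empty proper subsets of $[n]$.
\end{enumerate}
In statement 3 it suffices to take $\sharp B\leq q$ and $\sharp C\leq q$, and a fortiori
$\sharp A\leq n$.
\end{theorem}

{\em Proof:} Exchanging the two block columns of a matrix preserves its singular values and brings
$X_{12}$ and $X_{21}$ onto the diagonal. So we apply Proposition \ref{prop:blocks} with
$(a_1,a_2)=(p,q)$ and $(b_1,b_2)=(q,p)$. For $q<k\leq n$ we have
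$\widehat{\gamma}_k\geq0\geq\widehat{s}_k,\widehat{t}_k$, so (\ref{eq:interlace}) reduces to the first
inequalities of statement 3. By (\ref{eq:hat}), the others are instances of (\ref{eq:ABC}). With or
without the bounds on cardinalities, the resulting system is implied by statement 3 of Proposition
\ref{prop:blocks} and implies its statement 4. $\Box$

\subsection{Example: the cone $\Scal(p,1)$}

For $q=1$, only singletons $B=\{k\}$ and $C=\{l\}$ are needed. By Pieri's rule,
$A=\{i,k+l+1-i\}$ with $1\leq i\leq\min(k,l)$. Since $k+l+1\leq2n+1$, we have
$|\widehat{\gamma}|_A\geq0$. So (\ref{eq:ABC}) is automatic unless $k=1$ or $l=1$, in which case
$i=1$. We find that, for every $p$, the cone $\Scal(p,1)$ is defined in
$\R^n_{++}\times\R_{\geq0}\times\R_{\geq0}$ by
$$
\gamma_1\geq\max(s,t),\qquad\gamma_1+\gamma_2\geq s+t,\qquad\gamma_1-\gamma_n\geq|s-t|.
$$
This agrees with the computations made for $p=1$ in \cite{FFLP} and for $p=2$ in \cite{Par23}.

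\section{The cone $\Tcal(p,q)$}

\begin{theorem}\label{theo:T}
For $(\gamma,s,t)\in\R^n_{++}\times\R^p_{++}\times\R^q_{++}$, the following statements are equivalent:
\begin{enumerate}
\item $(\gamma,s,t)\in\Tcal(p,q)$,
\item $(\widehat{\gamma},\widehat{s},\widehat{t}\,)\in\LR(2p,2q)$,
\item we have
\begin{equation}\label{eq:T}
\gamma_k\geq s_k\ \ (k\leq p),\qquad\gamma_k\geq t_k\ \ (k\leq q),\qquad
\gamma_{2q+\ell}\leq s_\ell\ \ (\ell\leq p-q),
\end{equation}
and
$$
|\gamma|_{A\cap[n]}-|\gamma|_{A^o\cap[n]}\ \geq\
|s|_{B\cap[p]}-|s|_{B^o\cap[p]}+|t|_{C\cap[q]}-|t|_{C^o\cap[q]}
$$
for all $(A,B,C)\in\mathcal{L}(2p,2q)$ such that $\sharp A\leq n$ and $B\subset[2p]$, $C\subset[2q]$
are non-empty proper subsets.
\end{enumerate}
In statement 3 it suffices to take $\sharp B\leq p$ and $\sharp C\leq q$.
\end{theorem}

{\em Proof:} We apply Proposition \ref{prop:blocks} with $(a_1,a_2)=(p,p)$ and $(b_1,b_2)=(q,q)$. Let us
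check that (\ref{eq:interlace}) is equivalent to (\ref{eq:T}). As $2q\leq n$, the conditions on
$\widehat{t}$ reduce to $\gamma_k\geq t_k$ for $k\leq q$. The condition
$\widehat{\gamma}_k\geq\widehat{s}_k$ reads $\gamma_k\geq s_k$ for $k\leq p$, and it is automatic for
$p<k\leq n$. The remaining indices are $k=2p+1-\ell$ with $1\leq\ell\leq p-q$, for which it reads
$-\gamma_{2q+\ell}\geq-s_\ell$.

By (\ref{eq:hat}), the other inequalities of statement 3 are instances of (\ref{eq:ABC}). They include
all those with $1\leq\sharp B\leq p$ and $1\leq\sharp C\leq q$, because then $\sharp A\leq n$. So both
versions of the system are implied by statement 3 of Proposition \ref{prop:blocks} and imply its
statement 4. $\Box$

\end{document}
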